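# A Rice-like dichotomy for reversible Boolean networks on a given digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph $G$ and a fixed property $\phi$, the problem $\phi$-DYNAMIC asks whether some Boolean network with interaction graph $G$ has a dynamics satisfying $\phi$. Bridoux, Gadouleau, Kutner and Richard recently showed that it is NEXPTIME-complete for a family of properties that count short limit cycles.

We prove a classification theorem for this problem. Let $\phi$ be any monadic second-order sentence that implies reversibility or, more generally, bounds the number of configurations without a preimage. If the networks satisfying $\phi$ move only a bounded number of configurations, then $\phi$-DYNAMIC is in P. In every other case it is NEXPTIME-complete.

In particular, it is NEXPTIME-complete to decide whether a digraph is the interaction graph of a bijective Boolean network. Over every larger alphabet this is a matching problem, and the Boolean case had remained open. The problem is $\mathrm{NP}^{\mathrm{NP}}$-complete for in-degree at most three, and polynomial for in-degree at most two.

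## 1 Introduction

### 1.1 Background

A *Boolean network* is a map $f:\{0,1\}^V\to\{0,1\}^V$. Its *dynamics* $D_f$ is the digraph with an arc from each configuration $x$ to $f(x)$. Its *interaction graph* has an arc from $u$ to $v$ when $f_v$ depends essentially on $x_u$. Since Robert's theorem on acyclic interaction graphs [R80], a central aim of the theory has been to tell which dynamics a given interaction graph allows; see [G20] for a survey.

The complexity of this question was first studied for signed digraphs [BDPR22]. The unsigned case was opened in [BGKR26], where a digraph is called *$\phi$-dynamic* if it is the interaction graph of some $f$ with $D_f\models\phi$.

> **$\phi$-DYNAMIC**
> **Input:** a digraph $G$.
> **Question:** is $G$ $\phi$-dynamic?

That paper proves NEXPTIME-completeness for "exactly one fixed point" and for the Period Piece properties, which prescribe the limit cycles of finitely many lengths. It also lists several polynomial cases. It gives no criterion that separates the two behaviors.

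Such criteria exist when the input is the network itself. The Rice-like theorem of Gamard, Guillon, Perrot and Theyssier says that every first-order property of the dynamics of an automata network is trivial, NP-hard or coNP-hard [GGPT21]. It has been extended to monadic second-order logic; see [GGG+23, GP25]. These reductions write the local functions into the instance. In $\phi$-DYNAMIC the local functions are existentially quantified, and a reduction controls only their sets of variables.

Even bijectivity was not understood in this setting. Gadouleau proved that, over any alphabet of size at least three, $G$ is the interaction graph of a bijection if and only if its vertices can be covered by disjoint cycles [G18]. He showed that this criterion fails for Boolean networks and left that case open.

### 1.2 Contributions

**Complexity of reversibility.** We begin with this problem.

> **($d$-)BIJECTIVE**
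> **Input:** a digraph $G$ (of maximum in-degree at most $d$).
> **Question:** is $G$ the interaction graph of a bijective Boolean network?

**Theorem 1.** *BIJECTIVE is NEXPTIME-complete, even for strongly connected digraphs. The problem $d$-BIJECTIVE is in P for $d\le2$, and is $\mathrm{NP}^{\mathrm{NP}}$-complete for all $d\ge3$.*

As $\mathrm{NP}\neq\mathrm{NEXPTIME}$, no certificate that can be checked in polynomial time characterizes the interaction graphs of Boolean bijections. By contrast, the unique fixed point problem is solvable in linear time on strongly connected digraphs [BGKR26].

**The dichotomy.** We consider sentences of monadic second-order logic with vertex and arc set quantifiers (MSO2). A *model* of $\phi$ is a Boolean network, with any number of components, whose dynamics satisfies $\phi$. A *Garden of Eden* is a configuration without a preimage. We call $\phi$ *almost reversible* if the number of Gardens of Eden in its models is bounded.

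**Theorem 2.** *Let $\phi$ be an almost reversible MSO2 sentence. If the number of non-fixed configurations in the models of $\phi$ is bounded, then $\phi$-DYNAMIC is in P. Otherwise, $\phi$-DYNAMIC is NEXPTIME-complete.*

So, for *every* MSO2 sentence, Theorem 2 determines the complexity of deciding whether a digraph carries a reversible network that satisfies it. The two cases are unconditionally different. The hard side contains the following properties:

- the dynamics is a single cycle;
- some trajectory visits every configuration (the Hamiltonian networks of [ZA25]);
- $f^k=\mathrm{id}$, for any fixed $k\ge2$;
- $f$ is a bijection with a unique fixed point;
- $f$ has exactly $k$ Gardens of Eden, for any fixed $k\geq 0$.

**One reduction for all properties.** The lower bound comes from a statement that does not involve logic. Let $h$ be a transformation of a set of size $N=2^n$. We call $h$ *tame* if it has at most $N^{1/2}$ fixed points and Gardens of Eden in total. It has *type 1* if more than $N^{2/3}$ points satisfy $h^2(x)\ne x$, and *type 2* otherwise. We reduce from the truth of dependency quantified Boolean formulas (DQBF).

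**Theorem 3.** *Given a DQBF $\Psi$ and an integer $n$ in unary, larger than some fixed polynomial in $|\Psi|$, we can construct in polynomial time two digraphs $G_1,G_2$ on $n$ vertices, with $G_1$ strongly connected, such that:*

*(a) if $\Psi$ is true, every tame transformation of type $i$ on $2^n$ points is conjugate to a network with interaction graph $G_i$;*

*(b) if $\Psi$ is false, every network with interaction graph $G_1$ or $G_2$ has a configuration with at least $2^{\sqrt n}$ preimages.*

It is therefore NEXPTIME-hard to tell digraphs that carry almost every permutation from digraphs that carry none. Theorem 3 also applies to some properties outside Theorem 2, such as "every configuration has at most $k$ preimages" for $k\geq 2$. We do not classify all the sentences that are not almost reversible.

**Comparison with earlier techniques.** As in [BGKR26], we pass through an intermediate constraint system. Fixed points are of no help here, so our constraints concern Fourier spectra instead. The key gadget, the *diode*, forces information to flow in one direction although bijectivity itself has no preferred direction.

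Forcing sums and switches through independence requirements is a known idea in network coding [L21]. We make dependencies essential by planting witnesses, following [BPPR23]. The use of pumping comes from [GGPT21].

## 2 Preliminaries

### 2.1 Definitions and notations

We write $\mathbb B$ for the field $\{0,1\}$ and $e_u$ for the unit configuration at $u$. A network is *over* $G$ if its interaction graph is exactly $G$. Transformations $f,h$ are *conjugate* if $f=\pi h\pi^{-1}$ for some bijection $\pi$. A Boolean function is *balanced* if it takes both values equally often. Every component of a bijection is balanced.

A *form* is a linear map $\mathbb B^W\to\mathbb B$. We identify $w\in W$ with the form $\delta\mapsto\delta_w$, and a form $\lambda$ with the equation $\lambda=0$. The *spectrum* of $\psi:\mathbb B^W\to\mathbb B$ is the non-empty set
$$\mathrm{Sp}(\psi)=\Big\{\lambda:\ \sum_x(-1)^{\psi(x)+\lambda(x)}\ne0\Big\}.$$

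A *DQBF* consists of a set $C$ of universal variables, existential variables $y$ with dependency sets $C_y\subseteq C$, and a CNF formula. It is *true* if the variables $y$ can be replaced by functions $\mathbb B^{C_y}\to\mathbb B$ so that the formula holds on all of $\mathbb B^C$. Deciding this is NEXPTIME-complete [PRA01]; see also [CFJ+25]. By adding a dummy universal variable, we assume that every $C_y$ is non-empty.

QSAT$_2$ asks whether $\exists Y\,\forall C\ \tau_1\lor\dots\lor\tau_j$ holds, where each $\tau_i$ is a conjunction of literals. It is $\mathrm{NP}^{\mathrm{NP}}$-complete [S76]. We assume that formulas, clauses and conjunctions are non-empty.

### 2.2 Basic results

**Lemma 4.** *Let $\psi:\mathbb B^W\to\mathbb B$.*

*(i) For $\delta\in\mathbb B^W$, there is an $x$ with $\psi(x+\delta)=\psi(x)$ if and only if $\lambda(\delta)=0$ for some $\lambda\in\mathrm{Sp}(\psi)$.*

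*(ii) If $|W|\le2$ and $0\notin\mathrm{Sp}(\psi)$, that is, $\psi$ is balanced, then $\psi$ is affine and its spectrum consists of its linear part.*

*(iii) Suppose that $W=\{a,b,d\}$, and that $\psi$ is balanced and depends on all three variables. Then $\mathrm{Sp}(\psi)$ contains $a+b+d$, or it equals $\{a,b,a+d,b+d\}$ up to renaming the variables.*

*Proof.* Translation by $\delta$ multiplies the Fourier coefficient of $(-1)^\psi$ at $\lambda$ by $(-1)^{\lambda(\delta)}$. So it negates $(-1)^\psi$ if and only if $\lambda(\delta)=1$ on the whole spectrum. This proves (i).

A balanced function of at least two variables has an even number of ones, so its degree is less than $|W|$. This proves (ii).

In (iii), an affine $\psi$ has spectrum $\{a+b+d\}$. Otherwise $\psi$ is quadratic, so up to a constant it equals $\ell_1\ell_2+\ell_3$ for forms $\ell_i$ with $\ell_1,\ell_2$ independent. Its spectrum is $\ell_3+\langle\ell_1,\ell_2\rangle$. This plane avoids $0$, so it is $\{\lambda:\lambda(\delta)=1\}$ for some $\delta\neq0$. If $\delta$ has odd weight, the plane contains $a+b+d$. If $\delta$ has weight two, it has the second shape. ∎

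A path of $D_f$ is *bare* if all its vertices have in-degree one in $D_f$. We need the following standard form of pumping.

**Lemma 5.** *For every MSO2 sentence $\phi$ there are $T\ge3$ and $\rho\ge1$ such that neither of the following operations on digraphs of out-degree one changes the truth of $\phi$:*

*(i) inserting $\rho$ new vertices into a bare path with $T$ vertices;*

*(ii) adding $\rho$ copies of a connected component that already occurs at least $T$ times.*

*Proof.* There are finitely many MSO2 types of a given quantifier rank. The type of a disjoint union, or of a gluing along distinguished vertices, is determined by the types of the parts [M04]. Hence the types of digraphs under disjoint union form a finite semigroup, as do the types of paths under concatenation. In a finite semigroup, powers are eventually periodic, with a threshold and a period common to all elements. ∎

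## 3 Complexity upper bounds

We use two results of [BGKR26, Section 3]. First, $\phi$-DYNAMIC is in NEXPTIME for every MSO2 sentence $\phi$. Second, its restriction to bounded in-degree is in $\mathrm{NP}^{\mathrm{NP}}$ for every first-order $\exists^*\forall^*$ sentence. Bijectivity is such a sentence.

The next lemma is essentially an observation of [G18].

**Lemma 6.** *The problem $d$-BIJECTIVE is in P for $d\le2$.*

*Proof.* By Lemma 4(ii), every bijection over $G$ is affine. So one exists if and only if the adjacency matrix of $G$ is invertible over $\mathbb B$. ∎

**Lemma 7.** *If the models of an MSO2 sentence $\phi$ have at most $K$ non-fixed configurations, then $\phi$-DYNAMIC is in P.*

*Proof.* A model consists of a transformation $\tau$ of a set $Y$ of at most $2K$ points, together with isolated fixed points. There are finitely many such $\tau$. For large $n=|V|$, Lemma 5(ii) shows that the truth of $\phi$ depends only on $\tau$ and on $2^n\bmod\rho$. We may therefore fix $\tau$ and assume $2^{n-1}>|Y|$.

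We must decide whether there is an injection $\iota:Y\to\mathbb B^V$ such that the network acting as $\iota\tau\iota^{-1}$ on $\iota(Y)$, and as the identity elsewhere, is over $G$.

The *column* of $v$ is the map $y\mapsto\iota(y)_v$. It determines the set $Y_v=\{y:\iota(y)_v\ne\iota(\tau y)_v\}$, and $f_v(x)\neq x_v$ exactly when $x\in\iota(Y_v)$. Every vertex has a loop, since $2^{n-1}>|Y|$. For $u\ne v$, the arc from $u$ to $v$ is absent exactly when $\iota(Y_v)$ is invariant under adding $e_u$. So the in-neighborhood of $v$ is determined by its column and by the list $L$ of triples $(y,y',u)$ with $\iota(y')=\iota(y)+e_u$.

For any $\iota$ there is a set $U$ of at most $|Y|^2$ vertices with two properties. Each listed pair differs on $U$ exactly at its listed coordinate, and each other pair of distinct points differs on at least two coordinates of $U$.

We enumerate the polynomially many choices of $U$, of the columns on $U$ and of $L$ with these properties. The injections that fit a given choice are obtained by giving each $v\notin U$, independently, any column that is constant on each listed pair. So we can test each vertex separately, trying at most $2^{|Y|}$ columns. ∎

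## 4 Check-systems

A *check-system* $\Sigma$ consists of a set $W$ of *nodes* with a distinguished node $z$, a set $C$ of *controls*, and a family of $|W|-1$ *checks*. Each check $v$ has a scope $W_v\subseteq W$ and a control set $C_v\subseteq C$. A check is either a *triple*, with $|W_v|=3$ and $C_v=\emptyset$, or a *gate*, with $|W_v|=2$.

The set $I$ of *inputs* of $\Sigma$ contains:

- a variable $x_w$ for each node $w$;
- a variable $x_c$ for each control $c$;
- a variable $x_{v,w}$, called a *port*, for each check $v$ and each $w\in W_v$.

The set $O$ of *outputs* contains the following elements, each with a neighborhood $N^-(o)\subseteq I$:

- for each port $x_{v,w}$, a *link* with neighborhood $\{x_w,x_{v,w}\}$;
- for each control $c$, a *reader* $o_c$ with neighborhood $\{x_c\}$;
- each check $v$, whose neighborhood consists of its ports and the $x_c$ with $c\in C_v$.

Thus $|O|=|I|-1$. A *realization* is a map $g:\mathbb B^I\to\mathbb B^O$ in which each $g_o$ depends on exactly the variables in $N^-(o)$. It is *good* if $x\mapsto(g(x),x_z)$ is a bijection. It is *normal* if the functions of its links and readers are affine. A good realization is normal by Lemma 4(ii).

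Let $g$ be normal and let $\gamma\in\mathbb B^C$. Once the controls are fixed to $\gamma$, each $g_v$ is a function of its ports. Identifying the port $x_{v,w}$ with $w$, we view its spectrum as a set of forms on $\mathbb B^W$. A *$\gamma$-selection* chooses one form from the spectrum of each check. Its *kernel* is the common kernel of the chosen forms.

**Lemma 8.** *Let $g$ be normal. Two points of $\mathbb B^I$ with the same image give the same value $\gamma$ to the controls, and there is $\delta\in\mathbb B^W$ such that they differ by $\delta_w$ at $x_w$ and at every port $x_{v,w}$. For given $\gamma$ and $\delta$, such a pair exists if and only if $\delta$ is in the kernel of a $\gamma$-selection.*

*Consequently, $g$ is good if and only if the forms of every selection, together with $z$, are linearly independent.*

*Proof.* The first statement expresses that the readers and links agree on the two points. The pair then exists if and only if each check has an assignment of its ports at which adding $\delta$ leaves its value unchanged. Distinct checks have disjoint ports, so these assignments can be chosen independently. Lemma 4(i) now gives the second statement.

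Hence $g$ is good if and only if no kernel contains a non-zero $\delta$ with $\delta_z=0$. A selection together with $z$ consists of $|W|$ forms on $\mathbb B^W$, so the last statement follows. ∎

Consider a triple in a good realization. We call it *linear* if its spectrum contains the sum of its three nodes, and a *selector* otherwise. By Lemma 4(iii), the spectrum of a selector is $\{a,b,a+d,b+d\}$ for some naming of its nodes. In particular, it contains two of its three nodes as forms.

## 5 Diodes

A *diode* from a node $a$ to another node $b$ consists of four *internal* nodes $p,p',r,r'$, which occur in no other check, and five triples:

- two with scope $\{a,p,p'\}$;
- two with scope $\{a,r,r'\}$;
- one with scope $\{p,r,b\}$.

For $s,t\in\mathbb B$, the *state* $(s,t)$ of the diode is the system of equations
$$p=sa,\qquad p'=(1+s)a,\qquad r=ta,\qquad r'=(1+t)a,\qquad b=(s+t)a.$$
Its *gain* is $s+t$.

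**Lemma 9.** *(i) In every good realization and for each $\theta\in\mathbb B$, we can select forms for the five triples of a diode that are equivalent to a state of gain $\theta$.*

*(ii) There are functions for the five triples, each depending on all its ports, such that every selection of their forms is equivalent to a state, and all four states arise.*

*Proof.* (i) By Lemma 8, no two checks have a form in common. Two linear triples with the same scope share a form, and so do two selectors with the same scope. So each of the two pairs of triples consists of a linear triple and a selector. We select $a+p+p'$ and $a+r+r'$ from the linear ones.

The two selectors cannot both contain the form $a$. By symmetry, assume that the one on $\{a,r,r'\}$ does not. It then contains both $r$ and $r'$. So for either value of $t$, the second pair can impose $r=ta$ and $r'=(1+t)a$. The other selector contains $p$ or $p'$. So for at least one value of $s$, the first pair can impose $p=sa$ and $p'=(1+s)a$.

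Suppose that the fifth triple is a selector. Every selector on $\{p,r,b\}$ contains $r$ or $p+r$. The form $r$ already belongs to another check. The form $p+r$ lies in the span of the four forms selected with $t=s$. Both cases contradict Lemma 8. So the fifth triple is linear, and we select $p+r+b$. The two values of $t$ give the two gains.

(ii) Give the sum of its ports to one triple of each pair and to the fifth triple. The remaining triple on $\{a,p,p'\}$ returns its port $p$ when its port $a$ is $0$, and its port $p'$ otherwise. Its spectrum is $\{p,p',p+a,p'+a\}$. Together with $a+p+p'=0$, each of these forms imposes $p=sa$ and $p'=(1+s)a$ for some $s$, and both values of $s$ occur. Treat the second pair in the same way. ∎

## 6 Programs and their check-systems

A *program* $\Pi$ over a set $C$ of controls has three initial nodes $z,\xi,\eta$ and a non-empty sequence of instructions. Each instruction creates a node $w$ from earlier nodes, and is of one of three kinds:

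- a *sum* $w:=u+u'$, with $u\ne u'$;
- a *gate* $w:=\alpha_w\cdot u$, with a specified control set $C_w\subseteq C$;
- a *switch* $w:=\theta_w\cdot u$.

The last node $S$ is the *result*. An *interpretation* assigns to each gate a function $\alpha_w:\mathbb B^{C_w}\to\mathbb B$ that is **not identically zero**. Given an interpretation, a value $\gamma$ of the controls and bits $\theta_w$ for the switches, every node evaluates to a linear function of $(z,\xi,\eta)$. The interpretation is a *solution* if $S=0$ whenever $z=0$, for all $\gamma$, $\theta$, $\xi$ and $\eta$.

The check-system $\Sigma(\Pi)$ contains the nodes of $\Pi$ and the following:

- a triple on $\{u,u',w\}$ for each sum;
- a gate on $\{u,w\}$ with control set $C_w$ for each gate;
- a diode from $u$ to $w$ for each switch;
- two *feedback* diodes, from $S$ to $\xi$ and from $S$ to $\eta$.

Each node of $\Pi$ other than $z$ accounts for one check, or for five checks and four more nodes. So there is one check fewer than there are nodes, as required.

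**Theorem 10.** *$\Sigma(\Pi)$ has a good realization if and only if $\Pi$ has a solution.*

*Proof.* Suppose that $\Pi$ has a solution. We define its *standard realization*. Links, readers and the triples of sums return the sum of their variables. Diodes use the functions of Lemma 9(ii). The gate $v$ that creates $w$ from $u$ returns
$$x_{v,w}+\alpha_w(x_{C_w})\,x_{v,u}+\sum_{c\in C_w}x_c .$$
This function depends on $x_{v,u}$ because $\alpha_w\ne0$. Setting $x_{v,u}=0$ shows that it depends on all its other variables.

A vector in the kernel of a selection follows the instructions of $\Pi$, with the gains as switch values. If it has $z=0$, then $S=0$. The feedback diodes then give $\xi=\eta=0$, so all nodes vanish. By Lemma 8, the realization is good.

Conversely, let $g$ be good. We first extract an interpretation. Fix $\gamma$, and select states of gain $0$ for the feedback diodes. Together with $z$, the selected forms span $z$, $\xi$ and $\eta$. We go through the instructions in order, keeping every node of $\Pi$ already processed in the span. Let $w$ be the next node.

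- If $w$ is created by a sum or a gate, then every form of its check involves $w$. Otherwise, we could make a dependent selection.
- In the case of a sum, the triple is therefore linear, because a selector has a form avoiding any given node. We select $u+u'+w$.
- In the case of a gate, Lemma 4(ii) shows that the spectrum is a single form $w+\alpha_w(\gamma)u$. We select it.
- In the case of a switch, we select a state by Lemma 9(i).

In each case $w$ enters the span. The coefficient $\alpha_w(\gamma)$ depends only on the controls in $C_w$. It is not always zero, because the check depends on its port $u$. So we have obtained an interpretation.

Suppose that it is not a solution. Then some evaluation has $z=0$ and $S=1$. Select the forms of the sums and gates as above, and give each switch a state whose gain is $\theta_w$. Give the two feedback diodes gains equal to the values of $\xi$ and $\eta$. The evaluation extends to the internal nodes by the equations of the states. This gives a non-zero kernel vector with $z=0$, contrary to Lemma 8. ∎

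For Section 8 we need one further property. A normal realization is *lively* if, for every node $w$, the kernel of some selection contains a vector $\delta$ with $\delta_z=\delta_w=1$.

**Lemma 11.** *From $\Pi$ we can construct in polynomial time a program $\Pi'$ with the same solutions, such that the standard realization of $\Sigma(\Pi')$ given by any solution is lively.*

*Proof.* Before each instruction of $\Pi$, and for each of its operands $u$, insert a switch $d:=\theta_d\cdot z$ and a sum $\tilde u:=u+d$. Then use $\tilde u$ in place of $u$. Treat $S$ in the same way, so that the new result is $\tilde S$. When $z=0$ the old nodes keep their values, so the solutions are unchanged.

Now put $z=1$ and give the feedback diodes gain $0$. For any $\gamma$ and any states of the other diodes, evaluating $\Pi'$ gives a kernel vector. Each $d$ can take either value, independently of the earlier nodes. So for every $\gamma$, we can prescribe the operands of any one original instruction, or the value of $\tilde S$.

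Hence every node created by an instruction can be made equal to $1$; for a gate, choose $\gamma$ with $\alpha_w(\gamma)=1$. Moreover, when a diode starts at a node of value $1$, each of its internal nodes has value $1$ in some state. This covers all the diodes other than the feedback diodes.

Finally, take an evaluation with $\tilde S=1$. The value of $\tilde S$ does not depend on $\xi$ and $\eta$, since it is linear and vanishes when $z=0$. So we may give the feedback diodes any states and re-evaluate. This makes $\xi$, $\eta$, or any internal node of these diodes equal to $1$. ∎

## 7 Complexity lower bounds for BIJECTIVE and $d$-BIJECTIVE

**Lemma 12.** *Given a DQBF, we can construct in polynomial time a program that has a solution if and only if the formula is true. The same holds for QSAT$_2$, with a program in which every gate has exactly one control.*

*Proof.* Our programs do not use $z$. We build them from three constructions.

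*Assertions.* To *assert* a node is to put it on a list. At the end, we pass each listed node through its own switch, and let $S$ be the sum of these switches. An interpretation is then a solution if and only if every asserted node vanishes identically.

*Unknowns.* An *unknown* on a control set $D$ is the function $\alpha$ of a gate $\alpha\cdot\xi$ with control set $D$. If $D=\{c\}$, we can force it to be *non-constant* by adding a gate $\alpha'\cdot(\alpha\xi)$ on $\{c\}$ and asserting it. Indeed, $\alpha$ and $\alpha'$ are non-zero, so $\alpha\alpha'=0$ holds exactly when $\{\alpha,\alpha'\}=\{c,1+c\}$.

*Multiplication.* Call a node *pure* if it is computed from $\eta$ alone. Let $u$ be pure, and let $\alpha$ be an unknown on $D$. Add two gates $\mu\cdot(u+\xi)$ and $\mu'\cdot u$ on $D$, and assert
$$\mu\cdot(u+\xi)+\mu'\cdot u+\alpha\cdot\xi.$$
Comparing the coefficients of $\xi$ and $\eta$, this node vanishes if and only if $\mu=\alpha$ and $\mu'u=\alpha u$. The choice $\mu=\mu'=\alpha$ always works. So we obtain a pure node with value $\alpha u$, without constraining $\alpha$.

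We now encode a DQBF. The controls are its universal variables. Represent each universal variable $c$ by a non-constant unknown $\alpha_c$ on $\{c\}$. Represent each existential variable $y$ by a sum $\alpha_y+\alpha'_y$ of two unknowns on $C_y$. Since $C_y\ne\emptyset$, every function on $\mathbb B^{C_y}$ is a sum of two non-zero functions.

Using sums and multiplications, we can multiply a pure node by any literal or by its negation. For each clause, we assert $\prod_\ell(1+\ell)\cdot\eta$, where $\ell$ ranges over the literals of the clause.

The substitution $c\mapsto\alpha_c$ only negates some universal variables, so it preserves the dependency sets. Hence the program has a solution if and only if the DQBF is true.

For QSAT$_2$, give each existential variable $y$ a new control of its own, and represent $y$ by the sum of two non-constant unknowns on that control. This sum is an arbitrary constant. Represent the universal variables as before, and assert $\prod_i(1+\tau_i)\cdot\eta$. This node is computed by repeating the step $u\mapsto u+\tau_iu$. Every gate has exactly one control. ∎

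*Proof of Theorem 1.* The upper bounds are in Section 3. Take a program $\Pi$ from Lemma 12, and add to $\Sigma(\Pi)$ one output with neighborhood $\{x_z\}$. There are now as many outputs as inputs. Identify them by any bijection, and read the neighborhoods as the in-neighborhoods of a digraph $G$.

There is a bijection over $G$ if and only if $\Sigma(\Pi)$ has a good realization. By Theorem 10, this holds if and only if the formula is true. For QSAT$_2$, all in-degrees are at most three. This proves both lower bounds.

The claim on strongly connected digraphs follows from Theorem 3, proved next, since a cyclic permutation of $2^n$ points is tame and has type 1 for large $n$. ∎

## 8 Realizing all tame dynamics

We now embed a check-system in a larger digraph whose other vertices can absorb any tame dynamics. The main step is an exact coloring lemma.

**Lemma 13.** *Let $n$ be larger than some absolute constant, and put $N=2^n$. Let $A=\mathbb B^I$, where $|I|\le n/100$, and put $q=|A|$. For every tame transformation $h$ of a set $X$ of size $N$, there is a coloring $\beta:X\to A$ with the following properties.*

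*(i) Each pair in $A^2$ equals $(\beta(x),\beta(hx))$ for exactly $\nu=N/q^2$ points $x$.*

*(ii) If $h$ has type 2, then $\beta\circ h^2=\beta$.*

*(iii) There is a family of vertex-disjoint arcs $x\to hx$, none of them a loop, in which each admissible triple of colors occurs at least $N^{1/2}$ times as $(\beta(x),\beta(hx),\beta(h^2x))$. For type 1, all triples are admissible. For type 2, the admissible triples are those of the form $(a,b,a)$.*

*Proof.* Note that $q\le N^{0.01}$, and that $\nu\ge N^{0.98}$ is even.

**Type 2.** Let $Y$ be the set of points whose connected component is not a cycle of length two. A point $y\in Y$ is fixed, or satisfies $h^2y\ne y$, or lies on a 2-cycle entered by a non-periodic point. So $|Y|\le N^{1/2}+3N^{2/3}\le\nu/2$. Moreover, $|Y|$ is even and $h(Y)\subseteq Y$.

Give $Y$ the color $0$, and color the remaining 2-cycles as follows:

- $\nu$ of them with the two colors $a,b$, for each unordered pair of distinct colors;
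- $\nu/2$ of them with the single color $a$, for each $a\ne0$;
- $(\nu-|Y|)/2$ of them with the single color $0$.

This uses $\nu q^2=N$ points in total, and (i)–(iii) hold.

**Type 1.** Keep one preimage of each image of $h$, and let $J$ be the set of all other points. Then $|J|$ is the number of Gardens of Eden. Redirecting $J$ bijectively onto the Gardens of Eden turns $h$ into a permutation $\sigma$, with at most $N^{1/2}$ fixed points. Let $Z=h(J)\cup\sigma(J)$, so that $|Z|\leq 2N^{1/2}$. We will give $Z$ the color $0$, which ensures $\beta\circ h=\beta\circ\sigma$.

At least $N^{2/3}-2N^{1/2}$ points lie on cycles of $\sigma$ of length at least three. A cycle of length $\ell\ge3$ contains at least $\ell/5$ disjoint paths with three vertices. So we can fix at least $N^{2/3}/10$ disjoint paths $(x,\sigma x,\sigma^2x)$ that avoid $J\cup Z$. These are also paths of $h$.

Color $X\setminus Z$ independently and uniformly at random. Let $M(a,b)$ count the points $x$ with $(\beta(x),\beta(\sigma x))=(a,b)$. A point with $x\ne\sigma x$ and $x,\sigma x\notin Z$ contributes $1/q^2$ to the expectation. So the expectation of $M(a,b)$ is within $5N^{1/2}$ of $\nu$. The expected number of our paths with a given triple of colors is at least $N^{2/3}/(10q^3)$.

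Changing one color changes each of these $q^2+q^3$ counts by at most two. By the bounded differences inequality [M89], each count deviates from its mean by $N^{0.55}$ or more with probability at most $2\exp(-N^{0.1}/2)$. So there is a coloring such that:

- every entry of the matrix $E(a,b)=\nu-M(a,b)$ has absolute value at most $2N^{0.55}$;
- every triple of colors occurs on at least $N^{0.6}$ of our paths.

We now remove the error. Write $[a,b]$ for the integer matrix with a single $1$ in position $(a,b)$, and put
$$\Delta_{ab}=[a,b]+[b,0]-[a,0]-[0,0].$$
Recoloring the middle vertex of a path from $(a,0,0)$ to $(a,b,0)$ adds $\Delta_{ab}$ to $M$. The reverse recoloring subtracts it.

Since $\sigma$ is a permutation, each row sum of $E$ equals the corresponding column sum. Also, the entries of $E$ sum to zero. Therefore
$$\sum_{a,b}E(a,b)\,\Delta_{ab}=E.$$
So at most $2q^2N^{0.55}\le2N^{0.57}$ recolorings, performed on distinct paths, give (i). At least $N^{1/2}$ paths with each triple of colors remain untouched, and their first arcs give (iii). ∎

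*Proof of Theorem 3.* Apply Lemmas 12 and 11 to $\Psi$. Let $\Sigma_0$ be the check-system of the resulting program, and let $k_0$ be its number of inputs. Put $m=2\lceil\sqrt n\rceil+2$. Let $\Sigma$ be the union of $m$ copies of $\Sigma_0$ that share the node $z$ and nothing else. This is again a check-system; let $I$ and $O$ be its inputs and outputs.

We require $n\ge(500k_0)^2$, which gives $|I|\le n/100$. We also require $n$ to exceed a suitable absolute constant.

Both digraphs have vertex set $V=I\sqcup O\sqcup R$, where $R$ is chosen so that $|V|=n$.

- In $G_1$, each $o\in O$ has in-neighborhood $N^-(o)$, and every other vertex has in-neighborhood $V$.
- $G_2$ is the same, except that each control input $x_c$ has its reader $o_c$ as its only in-neighbor.

Clearly, $G_1$ is strongly connected.

**Proof of (b).** Let $f$ be over $G_1$ or $G_2$. Then $f(x)_O=g(x_I)$ for a realization $g$ of $\Sigma$. By Theorem 10, the restriction of $g$ to each copy is not good. So each copy has two distinct input vectors with the same image and the same value of $x_z$. This value is the same for at least $m/2$ copies. Combining their collisions gives a fiber of $g$ with at least $2^{m/2}$ elements.

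Hence at least $2^{m/2}\,2^{n-|I|}$ configurations have images that agree on $O$. There are only $2^{n-|O|}=2^{n-|I|+1}$ possible such images. One of them has at least $2^{m/2-1}\ge2^{\sqrt n}$ preimages.

**Proof of (a).** Use the standard realization in each copy. The resulting realization $g$ of $\Sigma$ is good, so all its fibers have two elements. It is also lively, because kernel vectors with $\delta_z=1$ in the different copies can be combined. By Lemma 8, it has the following property.

$(*)$ *For each input $v$ that is not a control, the two elements of some fiber of $g$ differ at $v$.*

Let $h:X\to X$ be tame of type $i$, and take $\beta$ from Lemma 13. We build a bijection $\pi:X\to\mathbb B^V$ with
$$\pi(x)_I=\beta(hx),\qquad \pi(x)_O=g(\beta(x)).$$
Call the set of points with given values of these two expressions a *class*. Each class has $2\nu=2^{|R|}$ elements. So $\pi$ is a bijection as soon as the *labels* $\pi(x)_R$ are assigned bijectively within each class.

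Whatever the labels, the network $f=\pi h\pi^{-1}$ satisfies
$$f(\pi x)_O=g(\beta(hx))=g((\pi x)_I),\qquad f(\pi x)_I=\beta(h^2x).$$
So the vertices of $O$ have the required in-neighborhoods. If $i=2$, then $f(\pi x)_I=\beta(x)$. Since readers copy their control, the coordinate of $\beta(x)$ at $x_c$ equals $(\pi x)_{o_c}$. So the control inputs also have the required in-neighborhoods.

It remains to choose the labels so that every other vertex $v$ depends on every $u\in V$. For each such pair $(u,v)$, choose admissible triples $(a_0,a_1,a_2)$ and $(a'_0,a'_1,a'_2)$ such that:

- the configurations $(a_1,g(a_0))$ and $(a'_1,g(a'_0))$ on $I\cup O$ differ exactly at $u$ if $u\notin R$, and are equal if $u\in R$;
- if $v\in I$, then $a_2$ and $a'_2$ differ at $v$.

The first condition can be met because $g$ is onto. For type 1, the second condition is independent of the first. For type 2 and $v\in I$, take the fiber given by $(*)$. Choose $a'_0$ so that $g(a'_0)$ is as required relative to this fiber. Then choose $a_0$ in the fiber so that it differs from $a'_0$ at $v$. As $a_2=a_0$ and $a'_2=a'_0$, both conditions hold.

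Take two unused arcs $x\to hx$ and $x'\to hx'$ from Lemma 13(iii) with these colors, and prescribe labels as follows.

- If $u\in R$, give $x$ and $x'$ new labels that differ exactly at $u$.
- If $u\notin R$, give them the same new label. This is allowed because they lie in different classes.
- If $v\in R$, also give $hx$ and $hx'$ new labels that differ at $v$.

Then $\pi x$ and $\pi x'$ differ exactly at $u$, while their images under $f$ differ at $v$.

In total we use at most $2n^2$ arcs and $4n^2$ labels, far fewer than are available. No label is repeated within a class, so the assignment extends to a bijection on each class. The resulting network $f$ is over $G_i$. ∎

## 9 Complexity lower bound for almost reversible properties

*Proof of Theorem 2.* By Section 3, only the lower bound remains. Suppose that the models of $\phi$ have at most $K$ Gardens of Eden, but arbitrarily many non-fixed configurations. Take $T$ and $\rho$ from Lemma 5, and put $Q=\rho\cdot T!$.

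The average in-degree in a dynamics is one. So, in a model, every in-degree is at most $K+1$, at most $2K$ vertices have in-degree different from one, and at most $2K$ arcs enter vertices of in-degree at least two.

The vertices of in-degree one induce disjoint cycles and paths. The cycles are connected components of the dynamics. Each of the paths is followed by an arc into a vertex of in-degree at least two, so there are at most $2K$ paths. Consequently, a model with more than $2K+2KT+T^3$ non-fixed configurations contains one of the following:

- a bare path with $T$ vertices;
- $T$ components that are cycles of a common length $\ell$, with $2\le\ell<T$.

Fix such a model, of size $2^{n_0}\ge Q$. By Lemma 5, we can add to it any multiple of $Q$ vertices, by lengthening the path or adding $\ell$-cycles. This changes neither the truth of $\phi$ nor the numbers of fixed points and Gardens of Eden.

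Let $\omega\geq1$ be such that $2^\omega\equiv1$ modulo the odd part of $Q$. Since $2^{n_0}\ge Q$, the number $Q$ divides $2^n-2^{n_0}$ for every $n\in n_0+\omega\mathbb N$. We thus obtain a model $h_n$ on $2^n$ points for each such $n$.

For large $n$, these models are tame and all have the same type $i$. Indeed, if we added 2-cycles, the number of points with $h_n^2(x)\ne x$ is constant, and $i=2$. Otherwise every new point has $h_n^2(x)\ne x$, and $i=1$.

Given a DQBF $\Psi$, take the least $n\in n_0+\omega\mathbb N$ that is large enough for Theorem 3 and for the previous paragraph, and that satisfies $2^{\sqrt n}>K+1$. This $n$ is polynomial in $|\Psi|$. Output $G_i$.

If $\Psi$ is true, some network over $G_i$ is conjugate to $h_n$, and so satisfies $\phi$. If $\Psi$ is false, every network over $G_i$ has a configuration with more than $K+1$ preimages, and so does not satisfy $\phi$. Hence $\phi$-DYNAMIC is NEXPTIME-hard. ∎
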